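\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\kk}{\mathfrak k}
\newcommand{\LL}{\mathfrak L}
\newcommand{\DD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
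\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title[$\Z_2$ obstructions without periodicity]{$\Z_2$ obstructions to localized Kramers bases\\ without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gapped quantum systems with an odd time-reversal symmetry, and ask when the occupied subspace has an orthonormal basis of uniformly localized Kramers pairs. For periodic systems in dimension $d\le3$, Fiorenza, Monaco and Panati identified the obstruction with the Fu--Kane--Mele invariants. We remove periodicity. For $d\le 4$, an exponentially localized Kramers basis exists if and only if a single index vanishes; it is $\Z_2$-valued in $2d$ and $3d$, and integer-valued in $4d$. For $d\ge3$ we assume a lower bound on the particle density, and we show that it cannot be omitted. In arbitrary dimension the complete obstruction is a $K$-theory class. We also find the exact decay threshold: a nonzero index is compatible with bounded moments of weight $G$ if and only if $\int^\infty r^{d-1}G(r)^{-1}dr=\infty$. For periodic symmetric Bloch frames the threshold is the Sobolev class $H^{d/2}$. The results cover lattice and continuum models.
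\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Insulators with a time-reversal symmetry $\Theta$ such that $\Theta^2=-1$ have topological phases labelled by integers modulo $2$. These labels were introduced by Fu, Kane and Mele \cite{KM,FK1,FKM}. Fiorenza, Monaco and Panati \cite{FMP} proved that, for a periodic system, they are precisely the obstructions to a continuous Bloch frame compatible with translations and with $\Theta$. There is no obstruction in $1d$, there is one in $2d$, and there are four in $3d$. In position space, such a frame is a basis of localized Wannier functions arranged in Kramers pairs $\psi,\Theta\psi$. Further constructions were given in \cite{CMT,CM}, and the underlying bundles were studied in \cite{DG,BM}. All these works depend on the Brillouin torus.

The phases themselves survive disorder, and are then labelled by Fredholm indices \cite{Sch,GS,KK}. One therefore expects the theorem of \cite{FMP} to hold without periodicity. The corresponding problem for bases on which no symmetry is imposed has received much attention. Localized bases always exist in $1d$ \cite{NN}. In $2d$, the Localization Dichotomy Conjecture \cite{MMP} asserts the equivalence of three properties: existence of an exponentially localized basis, existence of a basis with bounded second moments, and vanishing of the Chern number. Lu and Stubbs \cite{LS} showed that bounded moments of order greater than $2$ force the Chern number to vanish. Triviality in the $K$-theory of the Roe algebra was deduced from localization in \cite{LT,RP}. Recently Bols \cite{Bol} proved that on $\Z^2$ an exponentially localized basis exists if and only if the Chern number is zero. This is the closest earlier result to ours. It does not produce Kramers pairs, so it does not see the $\Z_2$ invariant, and it concerns two dimensions only. To our knowledge, no general existence theorem was available in $3d$, and the critical moment was undecided.

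In this paper we prove the non-periodic version of the theorem of \cite{FMP}. For $d\le4$, one index decides whether a localized Kramers basis exists (Theorem~\ref{thm:main}). In $2d$ nothing is required beyond locality and bounded density. For $d=3,4$ the density must also be bounded below on large scales, and the statement is false otherwise. In every dimension, under this lower bound, the complete obstruction is a $K$-theory class (Theorem~\ref{thm:alld}). For $d\ge5$ we do not reduce this class to explicit numbers, and we show that for $d=5$ no finite list of discrete indices can replace it.

We then determine exactly how much decay a nonzero index allows (Theorem~\ref{thm:decay}). The same argument shows that the second-moment clause of the Localization Dichotomy Conjecture is false. For periodic systems we prove that the criterion of \cite{FMP} holds for frames of class $H^{d/2}$, which may be discontinuous, and for no lower Sobolev exponent (Theorem~\ref{thm:per}). In $3d$ this differs from the case of Chern insulators, where the threshold is $H^1$ \cite{MPPT} and the optimal pointwise decay is $|x|^{-5/2}$ \cite{BTY}; here it is $|x|^{-3}$. Finally, we obtain exponentially localized bases, with no symmetry imposed, for all time-reversal symmetric insulators of positive density in $3d$ (Section~\ref{sec:other}).

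Several ideas are borrowed. The construction in $2d$ follows the pattern of the Friis--R{\o}rdam proof of Lin's theorem \cite{FR} and of its self-dual version \cite{LoS}: first make holes, then cut. The relevance of almost commuting matrices to Wannier bases is due to Hastings and Loring \cite{HL}, and Lin's theorem is also used in \cite{Bol}. Uniform Roe algebras were applied to topological phases by Kubota \cite{Ku}; the disappearance of weak invariants in coarse $K$-theory is discussed in \cite{EM}. The slowly decaying bases are obtained by a variant of a device of Bourgain \cite{Bou}, see also \cite{GM}. The step that opens the way to $d\ge3$ is an elementary cancellation theorem, Proposition~\ref{prop:cancel}.

\section{Setting and main results}

\subsection{Statement of the problem and main results}

Let $\kk$ be a separable infinite-dimensional Hilbert space with an antiunitary operator $\theta$, $\theta^2=-1$. Put $\Hi=\ell^2(\Z^d;\kk)$, and let $\Theta$ act as $\theta$ at each site. Lattice models are included by embedding their finite-dimensional fibre in $\kk$, and continuum models by taking $\kk=L^2([0,1)^d;\C^2)$. We write $T_{xy}$ for the blocks of an operator $T$, and $\chi_S$ for the projection onto the sites in $S$. We say that $T$ is \emph{rapidly decaying} if $\norm{T_{xy}}\le c_N(1+|x-y|)^{-N}$ for all $N$, and \emph{exponentially decaying} if $\norm{T_{xy}}\le c\,e^{-\mu|x-y|}$ for some $\mu>0$.

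\begin{assumption}\label{ass}
The orthogonal projection $P$ on $\Hi$ satisfies:
\begin{itemize}
\item[(P$_1$)] \emph{locality}: $P$ is rapidly decaying;
\item[(P$_2$)] \emph{bounded density}: $\rho:=\sup_x\tr P_{xx}<\infty$;
\item[(P$_3$)] \emph{time-reversal symmetry}: $\Theta P=P\Theta$.
\end{itemize}
\end{assumption}

Fermi projections of gapped, time-reversal symmetric tight-binding or Schr\"odinger operators are the main examples. They decay exponentially, by the Combes--Thomas estimate.

\begin{dfn}[Thick projection]
We call $P$ \emph{thick} if there are $\ell,c>0$ such that $\sum_{x\in C}\tr P_{xx}\ge c$ for every cube $C$ of side $\ell$.
\end{dfn}

Every nonzero periodic projection is thick, and so is every gapped deformation of one (Remark~\ref{rmk:thick}).

\begin{dfn}[Kramers basis]
A \emph{Kramers basis} for $P$ is an orthonormal basis $\{\psi_\alpha,\Theta\psi_\alpha\}_\alpha$ of $\Ran P$, together with centres $\gamma_\alpha\in\Z^d$. Its \emph{tail function} is
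\[
t(r)=\sup_\alpha\sum_{|x-\gamma_\alpha|\ge r}\norm{\psi_\alpha(x)}^2 .
\]
The basis is \emph{rapidly localized} if $t(r)=O(r^{-N})$ for all $N$, and \emph{exponentially localized} if $t(r)=O(e^{-\mu r})$ for some $\mu>0$. It has \emph{summable tails} if $\int_0^\infty t(r)\,r^{d-1}dr<\infty$.
\end{dfn}

\noindent\textbf{Question (Q$_d$).} \emph{Which projections satisfying Assumption~\ref{ass} have a rapidly localized Kramers basis?}

\medskip

To state the answer, let $o=(\frac12,\dots,\frac12)$ and $\hat x=(x-o)/|x-o|$. With the Pauli matrices $\sigma_j$, define unitary $n\times n$ matrices
\[
U(x)=\begin{cases}
\hat x_1+i\hat x_2 & (d=2,\ n=1),\\
\hat x_1\sigma_1+\hat x_2\sigma_2+\hat x_3\sigma_3 & (d=3,\ n=2),\\
\hat x_4+i(\hat x_1\sigma_1+\hat x_2\sigma_2+\hat x_3\sigma_3) & (d=4,\ n=2).
\end{cases}
\]
The operator $T_P=PUP$ on $\Ran P\otimes\C^n$ is Fredholm (Lemma~\ref{lem:index}). Put $\G_1=0$, $\G_2=\G_3=\Z_2$, $\G_4=\Z$, and define $\iota(P)\in\G_d$ by
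\begin{equation}\label{eq:iota}
\iota(P)=\begin{cases}0&(d=1),\\ \dim\ker T_P \bmod 2&(d=2,3),\\ \ind T_P&(d=4).\end{cases}
\end{equation}
These are the strong indices of \cite{Sch,GS,KK}; for $d=4$ the index is the second Chern number, up to sign \cite{PLB}.

\begin{thm}[Answer to (Q$_d$) for $d\le4$]\label{thm:main}
Let $d\le4$ and let $P$ satisfy Assumption~\ref{ass}. If $d\ge3$, assume that $P$ is thick. The following are equivalent:
\begin{itemize}
\item[(a)] $\iota(P)=0$;
\item[(b)] $P$ has a rapidly localized Kramers basis;
\item[(c)] $P$ has a Kramers basis with summable tails.
\end{itemize}
If $P$ decays exponentially, the basis in \textup{(b)} can be chosen exponentially localized.
\end{thm}

The implication (a)$\Rightarrow$(b) is proved in Section~\ref{sec:2d} for $d\le2$, and in Section~\ref{sec:high} for $d=3,4$. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is proved in Section~\ref{sec:tails}.

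In every dimension, $P$ has a class $[P]$ in an abelian group $\Omega_d$, defined in Section~\ref{sec:local}.

\begin{thm}[Answer to (Q$_d$) for all $d$]\label{thm:alld}
A thick projection satisfying Assumption~\ref{ass} has a rapidly localized Kramers basis if and only if $[P]=0$ in $\Omega_d$. The basis can be chosen exponentially localized if $P$ decays exponentially. Moreover, the two restrictions in Theorem~\ref{thm:main} are needed:
\begin{itemize}
\item[(i)] for $d=3,4$ there is an exponentially decaying $P$ satisfying Assumption~\ref{ass}, with $\iota(P)=0$, which has no Kramers basis with summable tails;
\item[(ii)] $\Omega_5$ is uncountable, and each of its elements is the class of a thick $P$ satisfying Assumption~\ref{ass}. Hence no homomorphism from $\Omega_5$ to a countable group answers \textup{(Q$_5$)}.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec:high}. Next, a \emph{weight} is a non-decreasing function $G\colon[0,\infty)\to[1,\infty)$ with $\sup_r G(2r)/G(r)<\infty$. A Kramers basis is \emph{$G$-localized} if
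\[
\sup_\alpha\sum_x G(|x-\gamma_\alpha|)\norm{\psi_\alpha(x)}^2<\infty .
\]

\begin{thm}[Optimal decay]\label{thm:decay}
Let $P$ satisfy Assumption~\ref{ass} and let $G$ be a weight.
\begin{itemize}
\item[(i)] If $\int_0^\infty r^{d-1}G(r)^{-1}dr<\infty$, $d\le4$, and $P$ has a $G$-localized Kramers basis, then $\iota(P)=0$.
\item[(ii)] If $\int_0^\infty r^{d-1}G(r)^{-1}dr=\infty$ and $P$ is thick, then $P$ has a $G$-localized Kramers basis. This holds for every $d$ and every class $[P]$.
\end{itemize}
\end{thm}

Thus the weight $(1+r)^d\log(e+r)$ is compatible with a nonzero index, and the weight $(1+r)^d\log^{1+\eps}(e+r)$ is not. The proof is in Section~\ref{sec:decay}.

Finally, consider the setting of \cite{FMP}: a smooth, covariant, time-reversal symmetric family $P(k)$ of finite nonzero rank. We recall it in Section~\ref{sec:per}, together with the invariants $\delta$ (for $d=2$) and $\delta_{1,0},\delta_{1,+},\delta_{2,+},\delta_{3,+}$ (for $d=3$).

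\begin{thm}[Periodic systems]\label{thm:per}
Let $d\in\{2,3\}$, let $P(k)$ be such a family, and let $P$ be the associated projection on $\Hi$.
\begin{itemize}
\item[(i)] $\iota(P)=\delta$ if $d=2$, and $\iota(P)=\delta_{1,0}+\delta_{1,+}$ if $d=3$.
\item[(ii)] A symmetric Bloch frame of class $H^{d/2}$ exists if and only if all the invariants of \cite{FMP} vanish.
\item[(iii)] There is always a symmetric Bloch frame whose Wannier functions are $O(|x|^{-d})$. In particular it is of class $H^s$ for every $s<d/2$.
\end{itemize}
\end{thm}

By (i) and Theorem~\ref{thm:main}, of the four obstructions in $3d$ only the Fu--Kane--Mele strong invariant $\delta_{1,0}+\delta_{1,+}$ survives when the basis need not be translation covariant.

\subsection{Local operators and the obstruction group}\label{sec:local}

Let $X$ be the position operator. An operator $T$ decays rapidly (exponentially) exactly when $k\mapsto e^{-ik\cdot X}Te^{ik\cdot X}$ is smooth (real-analytic) in norm. Hence both classes are $*$-algebras closed under holomorphic functional calculus.

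We say that $T$ has \emph{propagation} at most $R$ if $T_{xy}=0$ for $|x-y|>R$. Let $\A_0$ consist of the bounded operators of finite propagation that commute with $\Theta$ and satisfy $\sup_{x,y}\rank T_{xy}<\infty$. Its norm closure $\A$ is a real $C^*$-algebra. Direct sums are formed by identifying $\kk\oplus\kk$ with $\kk$. For projections in $\A$ we write $P\sim P'$ if $V^*V=P$ and $VV^*=P'$ for some $V\in\A$. By polar decomposition, this holds whenever an element of $\A$ maps $\Ran P$ bijectively onto $\Ran P'$, in particular if $\norm{P-P'}<1$.

A projection in $\A_0$ of propagation zero is called \emph{atomic}. Every finite-dimensional $\Theta$-invariant subspace has an orthonormal basis of Kramers pairs. This gives the following fact, by moving each block to one site.
\begin{itemize}
\item[(B)] A projection commuting with $\Theta$, which is a sum of blocks of uniformly bounded rank supported in disjoint sets of uniformly bounded diameter, is equivalent to an atomic projection.
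\end{itemize}

\begin{lemma}\label{lem:inA}
If $P$ satisfies Assumption~\ref{ass}, then $P\in\A$.
\end{lemma}

\begin{proof}
Let $q_x$ be the spectral projection of $P_{xx}$ for $(\eps^2,1]$. Its rank is at most $\rho/\eps^2$, so $q=\bigoplus q_x$ is atomic, and $qP\in\A$ by truncation. The blocks of $(1-q)P$ have norm at most $\min(\eps,\norm{P_{xy}})$. The Schur test gives $\norm{(1-q)P}\to0$ as $\eps\to0$.
\end{proof}

Let $1_N$ be the atomic projection onto a fixed $\theta$-invariant subspace of dimension $2N$ at every site. The commutant of $\theta$ on that subspace is $M_N(\HH)$, where $\HH$ denotes the quaternions. Therefore
\[
1_N\A 1_N\cong M_N(A_d),\qquad A_d=\big(\ell^\infty(\Z^d;\R)\otimes\HH\big)\rtimes\Z^d .
\]
Each $T\in\A_0$ satisfies $T=qTq$ for some atomic $q$, so each projection of $\A$ is equivalent to one in some $M_N(A_d)$. We define
\[
\Omega_d=K_0(A_d)\big/\langle\text{classes of atomic projections}\rangle .
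\]
Thus $[P]=0$ in $\Omega_d$ if and only if $P\oplus Q\sim Q'$ for some atomic $Q,Q'$.

Suppose that a Kramers basis has $t(r_0)\le\frac12$ for some $r_0$. Then the number of centres at a site $\gamma$ is at most $2\sum_{|x-\gamma|<r_0}\tr P_{xx}$, which is bounded. So there are an atomic $Q$ and a partial isometry $V$ from $\Ran Q$ onto $\Ran P$, commuting with $\Theta$, which sends a Kramers pair supported at $\gamma_\alpha$ to $(\psi_\alpha,\Theta\psi_\alpha)$. We call $V$ the \emph{synthesis operator}. The next lemma is L\"owdin's orthogonalization.

\begin{lemma}\label{lem:lowdin}
Let $P$ satisfy Assumption~\ref{ass}, let $Q$ be atomic, and let $J=JQ\in\A_0$. If $PJ$ is bounded below on $\Ran Q$, then $S=PJ(J^*PJ+1-Q)^{-1/2}$ maps $\Ran Q$ isometrically onto $\Ran PJ$. It commutes with $\Theta$ and decays rapidly, or exponentially if $P$ does.

Consequently, $P$ has a rapidly localized Kramers basis if and only if it is equivalent to an atomic projection. In that case the basis can be chosen exponentially localized if $P$ decays exponentially.
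\end{lemma}

\begin{proof}
The first part follows from the holomorphic functional calculus. If $V$ implements $Q\sim P$, choose $J=JQ\in\A_0$ with $\norm{J-V}<1$. Then $PJ$ maps $\Ran Q$ bijectively onto $\Ran P$, and we apply $S$ to Kramers bases of the blocks of $Q$. Conversely, the synthesis operator of a rapidly localized basis lies in $\A$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $f\colon\Z^d\to\R$ be bounded. If $T_{xy}=0$ whenever $|f(x)-f(y)|>\eta$, then $\norm{[f,T]}\le4\eta\norm T$.
\end{lemma}

\begin{proof}
Let $p_j$ project onto the sites where $j\eta\le f<(j+1)\eta$, and put $g=\sum j\eta p_j$. Then $|f-g|\le\eta$, and $[g,T]=\eta\sum_j(p_{j+1}Tp_j-p_jTp_{j+1})$ has norm at most $2\eta\norm T$.
\end{proof}

\subsection{Properties of the index}

For $d=2$ put $\Xi=\Theta$. For $d=3$ put $\Xi=\Theta\otimes i\sigma_2K$, where $K$ is complex conjugation. Call an operator $T$ \emph{skew} if the bilinear form $\scal{\Xi\phi}{T\psi}$ is antisymmetric. For $d=2$ we have $\Xi U\Xi^{-1}=U^*$ and $\Xi^2=-1$. For $d=3$ we have $\Xi U\Xi^{-1}=-U^*$ and $\Xi^2=1$. In both cases $U$ is skew, and so is $V^*UV$ whenever $V$ commutes with $\Theta$.

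The parity of $\dim\ker T$ is locally constant on skew Fredholm operators (see \cite{Sch,GS}). Indeed, the form of a skew operator near $T$ is still invertible on $(\ker T)^\perp$. Its radical is thus the radical of an antisymmetric form on a space of dimension $\dim\ker T$, and such a form has even rank. In particular, the parity is invariant under compact skew perturbations.

\begin{lemma}\label{lem:index}
Let $2\le d\le4$. For every projection $P\in\A$ the operator $T_P$ is Fredholm, and $\iota(P)$ does not change if $o$ is translated by a lattice vector. If $P,P'\in\A$ and $V$ is a partial isometry from $\Ran P$ onto $\Ran P'$, commuting with $\Theta$, with $[U,V]$ compact, then $\iota(P)=\iota(P')$. The index induces a homomorphism $\iota\colon\Omega_d\to\G_d$.
\end{lemma}

\begin{proof}
For fixed $z$, $U(x+z)-U(x)\to0$ as $x\to\infty$. So $[U,T]$ is compact for $T\in\A_0$, and hence for $T\in\A$. This gives the Fredholm property. For the same reason, moving $o$ changes $T_P$ by a compact operator. Next, $V^*T_{P'}V-T_P=V^*[U,V]P$ is compact, and both terms are skew if $d=2,3$. Finally, $\iota$ is additive, and $T_Q$ is unitary when $Q$ is atomic.
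\end{proof}

\section{Construction of a Kramers basis in $2d$}\label{sec:2d}

By Lemma~\ref{lem:lowdin}, the implication (a)$\Rightarrow$(b) for $d\le2$ reduces to the following statement.

\begin{prop}\label{prop:2d}
Let $d\le2$, and let $P$ satisfy Assumption~\ref{ass} with $\iota(P)=0$. Then $P$ is equivalent to an atomic projection.
\end{prop}

We take $d=2$ until the end of the section. We shall split $P$ along a square grid of large mesh $L$, treating first its vertices and then its edges. The index is used only at the vertices.

\subsection{The large-scale algebra}

Consider the $C^*$-algebra of bounded sequences $(b_L)_{L\ge1}$ of operators on $\Hi$, modulo sequences that tend to zero in norm. The linear involution $T^\sharp=\Theta T^*\Theta^{-1}$ reverses products and passes to this algebra. We call its fixed elements \emph{self-dual}; for operators this means the same as skew. A self-adjoint operator is self-dual exactly when it commutes with $\Theta$. The polar part of a self-dual operator is self-dual, and so is every bounded Borel function of a self-dual normal operator.

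For a bounded function $f$ on $\R^2$, let $f_L$ be multiplication by $f((x-o)/L)$, and let $[f]$ be the class of $(f_L)$. Let $\LL$ be the closure of the set of classes of sequences with propagation $o(L)$. It contains the class $p$ of the constant sequence $P$. By Lemma~\ref{lem:comm}, $[f]$ is central in $\LL$ when $f$ is Lipschitz.

A \emph{family of islands} $\mathcal O$ is a collection of subsets of $\R^2$ whose diameters are bounded above and whose mutual distances are bounded away from zero. Let $\DD(\mathcal O)$ be the $C^*$-algebra of classes of \emph{block diagonal} sequences, that is, those with $b_L=\sum_{O\in\mathcal O}\chi_{o+LO}\,b_L\,\chi_{o+LO}$. An operator of propagation $o(L)$ cannot connect two islands for large $L$. Hence, for bounded Lipschitz $f$,
\begin{equation}\label{eq:island}
b\in\LL,\quad f=0\text{ outside }\textstyle\bigcup\mathcal O\quad\Longrightarrow\quad [f]\,b\,[f]\in\DD(\mathcal O).
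\end{equation}

Define $\Lambda\colon\R\to\R$ by $\Lambda(s)=s$ for $|s|\le\frac12$ and $\Lambda(s+1)=-\Lambda(s)$. Put
\[
u(y)=\frac{\Lambda(y_1)+i\Lambda(y_2)}{|\Lambda(y_1)+i\Lambda(y_2)|},\qquad y\in\R^2\setminus\Z^2 .
\]
This phase has a vortex at each vertex $a\in\Z^2$. Call a bounded Lipschitz function \emph{admissible} if it vanishes within some fixed positive distance of $\Z^2$. If $f$ is admissible, so are $uf$ and $\bar uf$.

\subsection{Removing the vortices at the vertices}

\begin{lemma}\label{lem:W}
There is a self-dual $W\in\LL$ with $W^*W=WW^*=p$, such that $W[f]=p[uf]$ for every admissible $f$.
\end{lemma}

\begin{proof}
Fix $L$ and $a\in\Z^2$. On the square $|x-o-La|_\infty\le L/2$, the function $u_L$ agrees with one of the four functions $\pm U(x-La)$, $\pm\overline{U(x-La)}$. Call it $U_a$, and let $T_a=PU_aP$, acting on $\Ran P$. This operator is self-dual, so $\ker T_a^*=\Theta\ker T_a$. By Lemma~\ref{lem:index} and the hypothesis $\iota(P)=0$, these kernels have even dimension.

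Choose an orthonormal basis $v_1,\dots,v_{2m}$ of $\ker T_a$. Extend the polar part of $T_a$ by
\[
v_{2j-1}\mapsto\Theta v_{2j},\qquad v_{2j}\mapsto-\Theta v_{2j-1}.
\]
The result is a self-dual unitary $W_a$ on $\Ran P$, with $T_a=W_a|T_a|$. Put $K_a=W_a-T_a$, extended by zero to $\Hi$. Since $(1-s)^2\le1-s^2$ on $[0,1]$,
\[
K_a^*K_a\le P-T_a^*T_a=PU_a^*(1-P)U_aP,
\qquad\text{so}\qquad \norm{K_a\psi}\le\norm{[U_a,P]\psi}.
\]
Let $\chi_a$ project onto the disc of radius $\sqrt L$ about $o+La$. We have $|U_a(x)-U_a(y)|\le2|x-y|/|y-o-La|$. The Schur test therefore gives $\norm{K_a(1-\chi_a)}=O(L^{-1/2})$, uniformly in $a$. By self-duality the same bound holds for $(1-\chi_a)K_a$, and so
\begin{equation}\label{eq:K}
\sup_a\norm{K_a-\chi_aK_a\chi_a}=O(L^{-1/2}).
\end{equation}

Let $W$ be the class of
\[
W_L=Pu_LP+\sum_a\chi_aK_a\chi_a .
\]
It is self-dual and lies in $\LL$. If $f$ is admissible, the sum is annihilated by $f_L$ for large $L$, so $W[f]=p[uf]$.

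It remains to show that $b=W^*W-p$ vanishes; applying $\sharp$ then gives $WW^*=p$. Take a real Lipschitz function $f=\sum_af^a$, where $f^a$ equals $1$ within distance $\frac18$ of $a$ and $0$ beyond distance $\frac14$. As $1-f$ is admissible, $b[1-f]^2=0$. By \eqref{eq:island}, $b[f]^2=[f]b[f]$ is represented by the block diagonal sequence
\[
\sum_af^a_L\,(W_L^*W_L-P)\,f^a_L .
\]
For large $L$,
\[
(W_L-W_a)f_L^a=P(u_L-U_a)Pf_L^a+(\chi_aK_a\chi_a-K_a)f_L^a .
\]
This tends to zero uniformly in $a$, by (P$_1$) and \eqref{eq:K}. Since $W_a^*W_a=P$, we get $b[f]^2=0$. Finally $f^2+(1-f)^2\ge\frac12$, so $b=0$.
\end{proof}

For a continuous function $g$ on the unit circle, define $g(W)$ in the algebra $p\LL p$. Approximating $g$ by trigonometric polynomials gives $g(W)[f]=p[(g\circ u)f]$ for admissible $f$. Suppose that the islands of $\mathcal O$ cover a uniform neighbourhood of $\Z^2\cup\{g\circ u\ne0\}$. Take a Lipschitz $f$, equal to $1$ on a smaller uniform neighbourhood and to $0$ outside the islands. Then $g(W)[1-f]=0$, so \eqref{eq:island} gives
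\begin{equation}\label{eq:gW}
g(W)\in\DD(\mathcal O).
\end{equation}

\subsection{Cutting along the edges}

Let $\zeta\in\{1,i,-1,-i\}$. The set $\{u=\zeta\}$ is a union of open unit edges of the grid. Their closures cover $\Z^2$ and are at mutual distance at least $1$. Let $\mathcal E_\zeta$ be the family of their $\frac14$-neighbourhoods.

The set where $u$ lies in the open quadrant between $\zeta$ and $i\zeta$ is a $2\Z^2$-orbit of open unit squares. Let $\mathcal S_\zeta$ be the family of their $\frac14$-neighbourhoods. Each edge with $u=\zeta$ or $u=i\zeta$ is a side of one of these squares. Therefore $\DD(\mathcal E_\zeta)$ and $\DD(\mathcal E_{i\zeta})$ are contained in $\DD(\mathcal S_\zeta)$.

\begin{lemma}\label{lem:cut}
There are four mutually orthogonal self-dual projections $\Pi_\zeta\in\DD(\mathcal S_\zeta)$ with sum $p$.
\end{lemma}

\begin{proof}
We extend the functional calculus of $W$ to functions with jumps at the four points $\zeta$. Let $J_\zeta=\{\zeta e^{is}:|s|<\frac14\}$. Points where $u\in J_\zeta$ lie within distance $\frac12\tan\frac14<\frac17$ of an edge with $u=\zeta$. Let $\beta$ be a continuous map of the circle to itself, equal to $1$ outside $J_\zeta$, which maps $J_\zeta$ homeomorphically onto the complement of $1$. By \eqref{eq:gW}, the self-dual unitary $z=\beta(W)+1-p$ lies in $1+\DD(\mathcal E_\zeta)$.

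Choose representatives $z_L$ with $z_L-1$ block diagonal. After averaging with $z_L^\sharp$ and taking polar parts, we may assume that the $z_L$ are self-dual unitaries. For a bounded Borel function $g$ with compact support in $J_\zeta$, extend $g\circ\beta^{-1}$ by $0$ at the point $1$, and define $g(W)$ as the class of $(g\circ\beta^{-1})(z_L)$. This is a $*$-homomorphism into $\DD(\mathcal E_\zeta)$ with self-dual values. It agrees with the earlier definition when $g$ is continuous.

Now let $g$ be bounded, and continuous except at the four points. Write $g=g_0+\sum_\zeta g_\zeta$, with $g_0$ continuous and $g_\zeta$ compactly supported in $J_\zeta$, and put $g(W)=g_0(W)+\sum_\zeta g_\zeta(W)$. Two such decompositions differ by continuous functions, so $g(W)$ is well defined. Let $\phi$ be continuous, compactly supported in $J_\zeta$, and equal to $1$ on the support of $g_\zeta$. For continuous $h$,
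\[
h(W)g_\zeta(W)=(h\phi)(W)\,g_\zeta(W)=(hg_\zeta)(W).
\]
Inserting such cutoffs also shows that terms belonging to different arcs have product zero. Hence $g\mapsto g(W)$ is a $*$-homomorphism.

Let $\Pi_\zeta=g(W)$, where $g$ is the indicator function of the half-open quadrant from $\zeta$ to $i\zeta$. These are orthogonal self-dual projections with sum $p$. We can write $g=g_0+g_\zeta+g_{i\zeta}$ with $g_0$ supported in the open quadrant. Then $g_0(W)\in\DD(\mathcal S_\zeta)$ by \eqref{eq:gW}, and the other two terms lie in $\DD(\mathcal E_\zeta)$ and $\DD(\mathcal E_{i\zeta})$.
\end{proof}

\subsection{The faces: proof of Proposition~\ref{prop:2d}}

Represent $\Pi_\zeta$ by self-adjoint, self-dual, block diagonal operators, and replace them by their spectral projections for $(\frac12,\infty)$. We obtain block diagonal projections $\Pi_{\zeta,L}$ commuting with $\Theta$. As $L\to\infty$,
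\[
\Big\|P-\sum_\zeta\Pi_{\zeta,L}\Big\|\to0,\qquad \norm{(1-P)\Pi_{\zeta,L}}\to0,\qquad \norm{\Pi_{\zeta,L}\Pi_{\zeta',L}}\to0\quad(\zeta\ne\zeta').
\]
Fix a large $L$. Each block $E$ of $\Pi_{\zeta,L}$ satisfies $EPE\ge\frac12E$, so $\rank E\le2\tr(EPE)=O(\rho L^2)$. By (B), each $\Pi_{\zeta,L}$ is equivalent to an atomic projection. The map $(\psi_\zeta)_\zeta\mapsto P\sum_\zeta\psi_\zeta$ belongs to $\A$, and by the limits above it is a bijection from $\bigoplus_\zeta\Ran\Pi_{\zeta,L}$ onto $\Ran P$. Hence $P\sim\bigoplus_\zeta\Pi_{\zeta,L}$, which proves the proposition for $d=2$.

For $d=1$ take $u(y)=e^{i\pi y/2}$ and $W=p[u]$. There are no vortices, and the rest of the proof applies with points in place of edges and unit intervals in place of squares. \qed

\section{Construction of a Kramers basis in higher dimension}\label{sec:high}

The construction has two parts. The first removes the auxiliary projection $Q$ from a relation $P\oplus Q\sim Q'$. The second shows that, for $d\le4$, such a relation holds when $\iota(P)=0$.

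\subsection{Cancellation}

Partition $\Z^d$ into cubes $C$ of side $L$. Given an integer $R$, let $C^\circ$ be the set of sites of $C$ at distance greater than $R$ from $\Z^d\setminus C$.

\begin{lemma}\label{lem:atoms}
Let $P$ be thick and satisfy Assumption~\ref{ass}. Fix $\eps\in(0,1)$ and $R$. There is $c>0$ such that, for all large $L$, there are projections $F_C\le\chi_{C^\circ}$ commuting with $\Theta$ and satisfying
\[
cL^d\le\rank F_C\le2\rho L^d,\qquad \norm{(1-P)F}\le\eps,\quad\text{where }F=\sum_CF_C .
\]
\end{lemma}

\begin{proof}
We may enlarge $R$. By the Schur test, we can thus assume that the operator $\sum_{C\ne C'}\chi_{C^\circ}P\chi_{C'^\circ}$ has norm at most $\eps^2/2$ for every $L$. Put $P_C=\chi_{C^\circ}P\chi_{C^\circ}$. Thickness gives $c>0$ with $\tr P_C\ge2cL^d$ for large $L$. The trace norm of $P_{xy}$ is at most $\rho$, by the Cauchy--Schwarz inequality. Hence
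\[
\tr(P_C-P_C^2)=\sum_{x\in C^\circ,\,y\notin C^\circ}\norm{P_{xy}}_{\rm HS}^2\le\rho\sum_{x\in C^\circ,\,y\notin C^\circ}\norm{P_{xy}}=O(L^{d-1}).
\]
So the eigenvalues of $P_C$ in $[0,1-\eps^2/2]$ contribute only $O(L^{d-1})$ to its trace. Let $F_C$ be the spectral projection for the remaining eigenvalues. Its rank satisfies the stated bounds. The block diagonal part and the off-diagonal part of $F(1-P)F$ each have norm at most $\eps^2/2$.
\end{proof}

\begin{rmk}\label{rmk:thick}
Let $P$ be thick and let $V$ implement $P\sim P'$. Approximate $V$ by $V_0$ of propagation $R$, and take a unit vector $v\in\Ran F_C$. Then $V_0v$ is supported in $C$ and is close to a unit vector of $\Ran P'$. So $P'$ is thick. In particular, thickness is preserved along norm-continuous paths of projections in $\A$.
\end{rmk}

\begin{prop}\label{prop:cancel}
Let $P$ be thick and satisfy Assumption~\ref{ass}, in any dimension. If $P\oplus Q\sim Q'$ with $Q,Q'$ atomic, then $P$ is equivalent to an atomic projection.
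\end{prop}

\begin{proof}
Let $V\in\A$ satisfy $V^*V=P\oplus Q$ and $VV^*=Q'$. Put $\eps=1/50$, and choose $V_0\in\A_0$ with $\norm{V-V_0}\le\eps$. Let $R$ bound its propagation, and apply Lemma~\ref{lem:atoms}. Write $Q=Q^\circ+Q^\partial$, where $Q^\circ$ is the part of $Q$ supported in $\bigcup C^\circ$.

The rank of $Q^\partial$ in each cube is $O(RL^{d-1})$, which is less than $cL^d$ for large $L$. Fix such an $L$. Replace each $F_C$ by a $\Theta$-invariant subprojection with the same rank as $\chi_CQ^\partial$. Then $F\sim Q^\partial$, and still $\norm{(1-P)F}\le\eps$.

Let $E\in\A$ be the projection onto $\Ran PF$. We have $E\le P$ and $\norm{E-F}\le2\eps$, so $E\sim Q^\partial$. Therefore
\[
P\sim(P-E)\oplus Q^\partial=(P\oplus Q)-(E\oplus Q^\circ)\sim Q'-V(E\oplus Q^\circ)V^* .
\]
The last projection is within distance $5\eps$ of the self-adjoint operator
\[
Z=Q'-V_0(F\oplus Q^\circ)V_0^* .
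\]
It is therefore equivalent to the spectral projection of $Z$ for $(\frac12,\infty)$. Now $F\oplus Q^\circ$ is a sum of blocks supported in the sets $C^\circ$, and $V_0$ moves each of them only inside $C$. So $Z$ is block diagonal with respect to the cubes. Since $Z\le Q'$, the blocks of its spectral projection have uniformly bounded rank. We conclude by (B).
\end{proof}

\subsection{The obstruction group}

We use two standard facts from real $K$-theory \cite{Sc}. First, $K_0(\HH)=\Z$ and $K_{-q}(\HH)=KO_{4-q}=\G_q$ for $1\le q\le4$. Second, an automorphism $\alpha$ of a real $C^*$-algebra $B$ gives the natural Pimsner--Voiculescu exact sequences
\begin{equation}\label{eq:PV}
0\to\coker\big(1-\alpha\,|\,K_q(B)\big)\to K_q(B\rtimes_\alpha\Z)\to\ker\big(1-\alpha\,|\,K_{q-1}(B)\big)\to0,
\end{equation}
in which the first map is induced by the inclusion.

Let $\alpha_1,\dots,\alpha_d$ be the unit translations. Put $B_0=\ell^\infty(\Z^d;\R)\otimes\HH$ and $B_j=B_{j-1}\rtimes_{\alpha_j}\Z$, so that $B_d=A_d$.

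\begin{prop}\label{prop:group}
We have $\Omega_d\cong\G_d$ for $d\le4$, and $\Omega_5$ is uncountable. For $d=3,4$, every projection in $M_N(B_2)$ has class zero in $\Omega_d$.
\end{prop}

\begin{proof}
For an abelian group $\G$, let $\mathcal F_j(\G)$ be the group of $\G$-valued functions of $(x_{j+1},\dots,x_d)$ with finitely many values. The kernel of $1-\alpha_j$ on $\mathcal F_{j-1}(\G)$ is $\mathcal F_j(\G)$. If $\G$ is $0$ or $\Z_2$, then $1-\alpha_j$ is surjective, as one sees by summing along lines.

The algebra $B_0$ is the inductive limit of the algebras $\HH^m$ attached to the finite partitions of $\Z^d$. Hence $K_{-q}(B_0)=\mathcal F_0(K_{-q}(\HH))$, and the image of $K_0(B_0)$ in $K_0(A_d)$ is the subgroup generated by atomic projections. By induction on $j$, \eqref{eq:PV} gives
\[
K_{-q}(B_j)\cong\mathcal F_j(\G_{q+j})\qquad(q\ge1,\ q+j\le4),
\]
equivariantly for the remaining translations. Indeed, the cokernel that occurs at step $j$ has coefficients $\G_{q+j-1}\in\{0,\Z_2\}$, and so vanishes.

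Let $\Omega^{(j)}$ be the quotient of $K_0(B_j)$ by the image of $K_0(B_0)$. Thus $\Omega^{(0)}=0$ and $\Omega^{(d)}=\Omega_d$. From \eqref{eq:PV} we get
\[
0\to\coker\big(1-\alpha_j\,|\,\Omega^{(j-1)}\big)\to\Omega^{(j)}\to\ker\big(1-\alpha_j\,|\,K_{-1}(B_{j-1})\big)\to0 .
\]
For $j\le4$ the last group is $\mathcal F_j(\G_j)$. By induction the first group is zero, so $\Omega^{(j)}\cong\mathcal F_j(\G_j)$. Taking $j=d$ gives $\Omega_d\cong\G_d$. The vanishing of the first group for $j=3$ proves the last assertion.

If $d=5$, then $\Omega_5$ contains the cokernel of $1-\alpha_5$ on $\mathcal F_4(\Z)$, the group of bounded integer sequences. Sequences with different mean values have different classes, and every real number is such a mean value.
\end{proof}

\subsection{The index of Dirac models}

We need examples with nonzero index. On $\C^2\otimes\C^2$ put
\[
\Gamma_0=\sigma_3\otimes1,\qquad\Gamma_j=\sigma_1\otimes\sigma_j\quad(j=1,2,3),\qquad\Gamma_4=\sigma_2\otimes1,\qquad\theta=(1\otimes i\sigma_2)K .
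\]
The $\Gamma_j$ anticommute pairwise. The operator $\theta$ commutes with $\Gamma_0$ and anticommutes with the others. Let $M$ be a real even trigonometric polynomial on $\T^d=(\R/2\pi\Z)^d$ with no zero in $\{0,\pi\}^d$. Set
\[
h(k)=M(k)\Gamma_0+\sum_{j=1}^d\sin k_j\,\Gamma_j,\qquad P_M(k)=\frac12\Big(1+\frac{h(k)}{|h(k)|}\Big).
\]
Here $|h|$ is a positive scalar. The associated periodic projection $P_M$ is thick, decays exponentially, and satisfies Assumption~\ref{ass}. Any prescribed signs of $M$ on $\{0,\pi\}^d$ can be achieved by a polynomial in the $\cos k_j$. The next lemma is an index-theoretic form of the Fu--Kane parity criterion \cite{FK2}. Its proof is unchanged if $\Gamma_1,\dots,\Gamma_4$ are permuted.

\begin{lemma}\label{lem:parity}
For $2\le d\le4$, \ $\iota(P_M)\equiv\#\{\kappa\in\{0,\pi\}^d:M(\kappa)<0\}\pmod2$.
\end{lemma}

\begin{proof}
Write $P=P_M$ and $T=T_P$. The inversion $(\I\psi)(x)=\Gamma_0\psi(2o-x)$ commutes with $P$ and $\Theta$, and anticommutes with $U$. For rapidly decaying $Y$, the sum $\tau(Y)=\sum_x\tr(\I Y)_{xx}$ converges absolutely.

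The point $0$ is isolated in the spectrum of $T^*T$. Let $g(\lambda)=1/\lambda$ near the nonzero spectrum and $g=0$ near $0$, and put $S=g(T^*T)T^*$. This operator decays rapidly. Moreover $ST=P\otimes1-\Pi$ and $TS=P\otimes1-\Pi'$, where $\Pi,\Pi'$ project onto the kernels of $T,T^*$ in $\Ran P\otimes\C^n$. The double sum $\sum_{x,y}\tr\big((\I S)_{xy}T_{yx}\big)$ converges absolutely, and $T\I=-\I T$. So $\tau(ST)=-\tau(TS)$, that is,
\[
\tr(\I\Pi)+\tr(\I\Pi')=2n\,\tau(P).
\]

The blocks $P_{2o-x,x}$ run over the Fourier coefficients of $P_M(k)$ whose indices have all entries odd. Let $|\kappa|$ be the number of entries of $\kappa$ equal to $\pi$. Since $\tr(\Gamma_0P_M(\kappa))=2\sgn M(\kappa)$,
\[
\tau(P)=2^{-d}\sum_\kappa(-1)^{|\kappa|}\,2\sgn M(\kappa)=-2^{2-d}\nu,\qquad \nu:=\sum_{M(\kappa)<0}(-1)^{|\kappa|}.
\]
Thus $\tr(\I\Pi)+\tr(\I\Pi')$ equals $-2\nu$ for $d=2,3$, and $-\nu$ for $d=4$. For $d=2,3$ the two traces are equal, because $\Xi$ exchanges the two kernels and commutes with $\I$. The trace of an involution has the parity of the dimension. So $\iota(P)\equiv\nu\pmod 2$ in all three cases.
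\end{proof}

\subsection{Proof of the existence statements}

The criterion in Theorem~\ref{thm:alld} follows from Proposition~\ref{prop:cancel} and Lemma~\ref{lem:lowdin}.

Let $d=3,4$. By Lemma~\ref{lem:parity}, the homomorphism $\iota\colon\Omega_d\to\G_d$ is nonzero. By Proposition~\ref{prop:group}, its source and target are both $\Z_2$ or both $\Z$. Hence it is injective, and $\iota(P)=0$ implies $[P]=0$. This completes the proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:alld}(i), place a two-dimensional $P_M$ of index $1$ on the plane $\Z^2\times\{0\}\subset\Z^d$, and extend it by zero. The result lies in $M_2(B_2)$, so its $d$-dimensional index vanishes by Proposition~\ref{prop:group}. Suppose that it had a Kramers basis with summable tails. Projecting the centres onto the plane would give such a basis for $P_M$ in $2d$. This contradicts (c)$\Rightarrow$(a), proved in Section~\ref{sec:tails} below.

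For Theorem~\ref{thm:alld}(ii), note that $-[P']=[1_N-P']$ in $\Omega_5$. So each class is represented by a projection in some $M_N(A_5)$. Approximation by an operator of finite propagation, followed by holomorphic functional calculus, makes it exponentially decaying. Adding $1_1$ makes it thick. Uncountability was proved in Proposition~\ref{prop:group}. \qed

\section{Optimal decay}\label{sec:decay}

\subsection{Summable tails force the index to vanish}\label{sec:tails}

We prove (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}, without assuming thickness. This includes Theorem~\ref{thm:decay}(i), because a $G$-localized basis has $t(r)=O(1/G(r))$.

Since $t$ is non-increasing and the tails are summable, $t(r)\to0$. So the synthesis operator $V$ from an atomic $Q$ onto $P$ is defined. By Lemma~\ref{lem:index}, it suffices to show that $[\hat x_j,V]$ is compact for each $j$.

Fix $\eta>0$. The number of centres per site is bounded, so
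\[
\sum_\alpha t\big(\eta|\gamma_\alpha-o|\big)<\infty .
\]
Hence the operator formed by the blocks $V_{xy}$ with $|x-y|\ge\eta|y-o|$ is Hilbert--Schmidt. Remove these blocks from $V$. Remove also the columns belonging to a finite set of sites $y$, so large that the Hilbert--Schmidt part in the other columns has norm at most $1$. We obtain $V'$ such that $V-V'$ is compact, $\norm{V'}\le2$, and $V'_{xy}=0$ unless $|x-y|<\eta|y-o|$.

For such $x,y$ we have $|\hat x-\hat y|\le2|x-y|/|y-o|<2\eta$. Lemma~\ref{lem:comm} gives $\norm{[\hat x_j,V']}\le16\eta$. So $[\hat x_j,V]$ is within $16\eta$ of a compact operator, for every $\eta>0$. \qed

\subsection{Bases beyond the threshold}

We prove Theorem~\ref{thm:decay}(ii). The idea, which goes back to Bourgain \cite{Bou}, is to spread each poorly localized vector thinly over many well localized ones. We use an infinite chain of plane rotations, which reaches the exact threshold. The doubling condition gives an exponent $N$ with
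\begin{equation}\label{eq:doubling}
G(2r+s)\lesssim G(r)(1+s)^N\qquad(r,s\ge0).
\end{equation}
Implied constants below depend only on $P$ and $G$.

\medskip
\noindent\textsl{Step 1. A reservoir of localized pairs.} Apply Lemma~\ref{lem:atoms} with $\eps=\frac12$, and choose one Kramers pair in each $\Ran F_C$. Lemma~\ref{lem:lowdin} turns these into an orthonormal system $\{e_\gamma,\Theta e_\gamma\}_{\gamma\in L\Z^d}$ in $\Ran P$, where $e_\gamma$ decays rapidly away from $\gamma$, uniformly in $\gamma$.

The projection $P'$ onto the orthogonal complement of this system in $\Ran P$ is rapidly decaying. Apply the Gram--Schmidt process, pair by pair, to the images under $P'$ of a total sequence of finitely supported vectors. This gives an orthonormal basis $\{f_m,\Theta f_m\}$ of $\Ran P'$, possibly finite or empty. Each $f_m$ decays rapidly, with no uniformity in $m$. Choose $R_m$ with
\[
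\sum_{|x|\ge R_m}G(|x|)\norm{f_m(x)}^2\le1 .
\]
By hypothesis, $\sum_{\gamma\in L\Z^d}1/G(|\gamma|)=\infty$. Cut this series into finite pieces of sum at least $1$, and distribute the pieces among the indices $m$. We obtain disjoint sets $S_m\subset\{\gamma\in L\Z^d:|\gamma|\ge R_m\}$ with $\sum_{\gamma\in S_m}1/G(|\gamma|)=\infty$.

\medskip
\noindent\textsl{Step 2. Rotations.} Fix $m$. List $S_m$ as $\gamma_1,\gamma_2,\dots$ with $|\gamma_j|$ non-decreasing, and write $f=f_m$ and $e_j=e_{\gamma_j}$. Put $s_j=(2G(|\gamma_j|))^{-1/2}$ and $c_j=(1-s_j^2)^{1/2}$. Starting from $v_0=f$, define
\[
\psi_j=c_je_j+s_jv_{j-1},\qquad v_j=c_jv_{j-1}-s_je_j .
\]
Then $\psi_1,\dots,\psi_j,v_j$ is an orthonormal basis of the span of $f,e_1,\dots,e_j$. If $w$ is one of $f,e_1,e_2,\dots$, then $\scal w{v_j}=c_j\scal w{v_{j-1}}$ for all large $j$. As $\sum s_j^2=\infty$, this tends to zero. Hence $\{\psi_j\}$ is an orthonormal basis of the closed span of $f,e_1,e_2,\dots$.

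The coefficients are real, so $\{\Theta\psi_j\}$ is an orthonormal basis of the closed span of the time-reversed vectors. Do this for every $m$, and keep the unused $e_\gamma$. We obtain a Kramers basis for $P$ with one pair centred at each point of $L\Z^d$.

\medskip
\noindent\textsl{Step 3. Moments.} Let $\omega_j(x)=G(|x-\gamma_j|)^{1/2}$. Then $\norm{\omega_je_j}\lesssim1$. Since $|x-\gamma_j|\le2\max(|x|,|\gamma_j|)$ and $|\gamma_j|\ge R_m$, we also have $\norm{\omega_jf}^2\lesssim G(|\gamma_j|)$. For $l<j$ we have $|x-\gamma_j|\le2|\gamma_j|+|x-\gamma_l|$, so \eqref{eq:doubling} gives
\[
\omega_j(x)\norm{e_l(x)}\lesssim G(|\gamma_j|)^{1/2}(1+|x-\gamma_l|)^{-d-1}.
\]
The vector $v_{j-1}$ is a unit combination of $f,e_1,\dots,e_{j-1}$. The Schur test therefore gives $\norm{\omega_jv_{j-1}}\lesssim G(|\gamma_j|)^{1/2}$. By the choice of $s_j$, it follows that $\norm{\omega_j\psi_j}\lesssim1$, uniformly in $j$ and $m$. \qed

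\section{Comparison with the Fu--Kane--Mele indices}\label{sec:per}

In \cite{FMP}, $P(k)$ is a smooth family of projections of finite rank $m$ on $\kk$. It satisfies $P(-k)=\theta P(k)\theta^{-1}$ and $P(k+2\pi e_j)=\tau_jP(k)\tau_j^{-1}$, where the $\tau_j$ are commuting unitaries with $\theta\tau_j=\tau_j^{-1}\theta$. By the Borel functional calculus, $\tau_j=e^{2\pi iN_j}$ with bounded self-adjoint $N_j$ commuting with each other and with $\theta$. Conjugation by $e^{-ik\cdot N}$ makes the family periodic. It changes neither the invariants nor the regularity of frames, so we assume $\tau_j=1$. The Fourier coefficients of $P(k)$ then define a thick projection $P$ satisfying Assumption~\ref{ass}.

A \emph{symmetric Bloch frame} is a periodic measurable family of orthonormal bases $\phi_1(k),\dots,\phi_m(k)$ of $\Ran P(k)$ with $\phi_{a+m/2}(k)=\theta\phi_a(-k)$ for $a\le m/2$, almost everywhere. The translates of its Wannier functions $w_a$, the Fourier transforms of the $\phi_a$, form a Kramers basis. Since
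\[
\int_0^\infty t(r)\,r^{d-1}dr\le\frac1d\sum_a\sum_x|x|^d\norm{w_a(x)}^2,
\]
this basis has summable tails if the frame is of class $H^{d/2}$.

For $d=2$, the invariant $\delta\in\Z_2$ is the parity of the winding number of a determinant, and it is additive under direct sums. For $d=3$, the four invariants are the values of $\delta$ on the planes $k_1=0$, $k_1=\pi$, $k_2=\pi$ and $k_3=\pi$. We use two results of \cite{FMP}.
\begin{itemize}
\item[(F$_1$)] A smooth symmetric Bloch frame exists if and only if all the invariants vanish (Theorems 2 and 3 and Appendix A there).
\item[(F$_2$)] Two families with the same rank and the same invariants are intertwined by a smooth periodic family of partial isometries with $V(-k)=\theta V(k)\theta^{-1}$ (Theorem 6 there; see also \cite{DG}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
(i) By (F$_1$) and Theorem~\ref{thm:main}, if all the invariants vanish then $\iota(P)=0$. Let $d=2$, and take a model $P_M$ with $\iota(P_M)=1$. Then $\delta(P_M)=1$. If $\delta(P)=1$, then $\delta(P\oplus P_M)=0$, and hence $\iota(P)=1$. So $\iota=\delta$.

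Let $d=3$. By the case $d=2$ and Lemma~\ref{lem:parity}, each invariant of $P_M$ is the parity of the number of points $\kappa$ in the corresponding plane with $M(\kappa)<0$. The four points $0,\pi e_1,\pi e_2,\pi e_3$ contribute linearly independent vectors of $\Z_2^4$. So some $P_M$ has the same four invariants as $P$. Then $\iota(P\oplus P_M)=0$, and Lemma~\ref{lem:parity} gives $\iota(P)=\iota(P_M)=\delta_{1,0}+\delta_{1,+}$.

(ii) One direction is (F$_1$). For $d=2$ the other follows from (i) and Theorem~\ref{thm:main}. For $d=3$, a frame of class $H^{3/2}$ has a trace of class $H^1$ on each of the four planes. This trace is the $L^2$ limit of the restrictions to nearby parallel planes, so it is again a symmetric frame. The case $d=2$ shows that $\delta$ vanishes on each plane.

(iii) Choose $P_M$ with the same invariants as $P$. By (F$_2$), it suffices to treat the sum of $P_M$ and a constant projection of rank $m-2$, and hence to treat $P_M$. Let $v$ be a unit vector with $\Gamma_0v=v$, and write $s_j=\sin k_j$. The compression of $P_M(k)$ to the span of $v,\theta v$ is the scalar $(|h|+M)/(2|h|)$. So
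\[
\phi_1(k)=\frac{(|h|+M)v+\sum_js_j\Gamma_jv}{\sqrt{2|h|(|h|+M)}},\qquad\phi_2(k)=\theta\phi_1(-k)
\]
is a symmetric frame. It is smooth except at the points $\kappa\in\{0,\pi\}^d$ with $M(\kappa)<0$. Near such a point $|h|+M=|s|^2/(|h|-M)$. Therefore
\[
\phi_1=a(k)\,|s|\,v+b(k)\sum_j\frac{s_j}{|s|}\,\Gamma_jv
\]
with $a,b$ smooth, and $\|\partial^\beta\phi_1\|\le c_\beta|k-\kappa|^{-|\beta|}$ for all multi-indices $\beta$. Decompose dyadically around $\kappa$ and integrate by parts. The Fourier coefficients are then bounded by a constant times
\[
\sum_{l\ge0}2^{-ld}\big(1+2^{-l}|x|\big)^{-d-1}=O(|x|^{-d}).
\]
This decay is preserved under multiplication by the smooth family $V(k)$.
\end{proof}

\section{Other symmetry classes}\label{sec:other}

The same proofs give results on localized orthonormal bases that need not consist of Kramers pairs. The notions of localization are defined as before.

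\begin{cor}\label{cor}
Let $P$ be thick and satisfy \textup{(P$_1$)} and \textup{(P$_2$)}.
\begin{itemize}
\item[(i)] If $G$ is a weight with $\int_0^\infty r^{d-1}G(r)^{-1}dr=\infty$, then $\Ran P$ has a $G$-localized orthonormal basis. If $d=2$ and $\Ran P$ has an orthonormal basis with summable tails, then the Chern number $\ind T_P$ is zero.
\item[(ii)] Let $d\le3$, and let $P$ commute with an on-site antiunitary $\Theta$ with $\Theta^2=\pm1$. Then $\Ran P$ has a rapidly localized orthonormal basis, which can be chosen exponentially localized if $P$ decays exponentially. If $\Theta^2=1$, the basis vectors can be chosen fixed by $\Theta$.
\end{itemize}
\end{cor}

\begin{proof}
Lemmas~\ref{lem:inA}, \ref{lem:lowdin} and \ref{lem:atoms}, Proposition~\ref{prop:cancel} and Section~\ref{sec:decay} remain valid with no symmetry, or with $\Theta^2=1$. One replaces Kramers pairs by single vectors, or by $\Theta$-fixed vectors, and uses the Fredholm index in place of the parity. This proves (i).

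If $\Theta^2=1$, the algebra $\HH$ is replaced by $\R$. We have $K_{-q}(\R)=0$ for $q=1,2,3$, so the proof of Proposition~\ref{prop:group} shows that the obstruction group vanishes for $d\le3$. Proposition~\ref{prop:cancel} and Lemma~\ref{lem:lowdin} then apply.

If $\Theta^2=-1$, the case $d=1$ is contained in Theorem~\ref{thm:main}. For $d=2,3$, choose $P_M$ with $\iota(P\oplus P_M)=0$, so that $P\oplus P_M$ is equivalent to an atomic projection. Once the symmetry is ignored, $P_M$ is also equivalent to an atomic projection, because it has a smooth periodic Bloch frame \cite{MP}. Now apply Proposition~\ref{prop:cancel} and Lemma~\ref{lem:lowdin} without symmetry.
\end{proof}

Take $d=2$ and $G(r)=(1+r)^2$ in (i). Every periodic Chern insulator then has an orthonormal basis with uniformly bounded second moments, centred on a sublattice. By \cite{MPPT}, it cannot consist of the translates of finitely many functions. So bounded second moments do not imply Chern triviality, contrary to the second-moment clause of the conjecture in \cite{MMP,LS}. For a single Landau level, this can also be read off from Bourgain's basis of $L^2(\R)$ \cite{Bou}. Part (ii) settles, for thick projections in $3d$, the existence problem for time-reversal symmetric systems that goes back to Nenciu and Nenciu; see the discussion of Conjecture 3.2 in \cite{MMP}.

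\end{document}
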